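\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}

\begin{document}
\title{A short proof of the asymptotic fixation probability of an advantageous allele under skewed reproduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a single advantageous mutant in a haploid population of size $N$ whose neutral genealogy is a Beta$(2-\alpha,\alpha)$-coalescent with $\alpha\in(1,2)$. Birkner, Boenkost, Dahmer and Pokalyuk showed that for a moderate selection strength $s_N$ its fixation probability is asymptotic to $(\alpha s_N)^{1/(\alpha-1)}$. We give a short proof of this theorem. We apply the generator of the ancestral selection process to the identity and to the harmonic numbers, and use Jensen's inequality once in each case. This yields a two-sided bound which holds for every population size, every selection strength and every reproduction measure $\Lambda$.
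\end{abstract}

\section{Introduction}

Haldane's approximation \cite{H27} says that an allele with a small selective advantage $s$ fixes with probability about $2s/\sigma^2$, where $\sigma^2$ is the offspring variance. For a class of Cannings models under moderate selection this was proved in \cite{BGPW1,BGPW2}. When offspring numbers have tails of index $\alpha\in(1,2)$ the variance is infinite, and Okada and Hallatschek \cite{OH21} argued heuristically that the fixation probability is then of order $s^{1/(\alpha-1)}$. Birkner, Boenkost, Dahmer and Pokalyuk \cite{BBDP23} proved this, with the exact constant, for a Moran model with Beta$(2-\alpha,\alpha)$ reproduction events.

Here we give a simpler proof of their theorem. Like them, we write the fixation probability as the stationary mean of an ancestral selection process divided by $N$. The main work in \cite{BBDP23} is the lower bound on this mean. It rests on a Lyapunov function made of two fractional powers with tuned coefficients, whose drift is estimated separately on four ranges of the state space, using Taylor remainders and estimates for ratios of Gamma functions. We replace all of this by one binomial expectation and Jensen's inequality. The jump rates of the ancestral process are never evaluated, and the form of the Beta density enters only through the asymptotics of one integral. Section~\ref{sec:related} describes which ingredients come from earlier work.

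\subsection{Population model and main result}

We work with the model of \cite{BBDP23}. There are $N\ge2$ individuals, labelled by $[N]:=\{1,\dots,N\}$, and each carries either the wildtype or the advantageous type. Let $c_N,s_N>0$, let $\Lambda$ be a probability measure on $(0,1)$, and put $\nu(dp):=p^{-2}\Lambda(dp)$. Types change through two independent kinds of events.
\begin{itemize}
\item \emph{Neutral events} are the points $(t,p)$ of a Poisson process with intensity $c_N\,dt\otimes\nu(dp)$. Each individual takes part independently with probability $p$. A uniformly chosen participant is the parent and passes its type to all participants.
\item \emph{Selective events} occur for each ordered pair $(i,j)\in[N]^2$ at rate $s_N/N$. If $i$ is advantageous, then $j$ becomes advantageous. Otherwise nothing changes.
\end{itemize}
Neutral events with fewer than two participants have no effect and can be ignored. The others occur at rate at most $c_N\binom N2$.

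The number $X_t$ of wildtype individuals at time $t$ is a Markov chain on $\{0,\dots,N\}$. It is almost surely absorbed in $\{0,N\}$, because events in which everybody takes part have a positive rate. The fixation probability of a single advantageous mutant is therefore
\begin{equation}\label{eq:pi}
\pi_N:=\lim_{t\to\infty}\PP_{N-1}(X_t=0)=\lim_{t\to\infty}\PP_{N-1}(X_t<N),
\end{equation}
where the subscript indicates the value of $X_0$. For $\alpha\in(1,2)$ we consider the parameters
\begin{equation}\label{eq:beta}
\Lambda(dp)=\frac{p^{1-\alpha}(1-p)^{\alpha-1}}{\Gamma(2-\alpha)\Gamma(\alpha)}\,dp,
\qquad c_N\sim(\alpha-1)\Gamma(\alpha)N^{1-\alpha},
\end{equation}
where $a_N\sim b_N$ means that $a_N/b_N\to1$ as $N\to\infty$.

\begin{thm}\label{thm:main}
Let $\alpha\in(1,2)$ and assume \eqref{eq:beta}. If $s_N\to0$ and $s_N/c_N\to\infty$, then
\[
\pi_N\sim(\alpha s_N)^{\frac1{\alpha-1}},\qquad\text{as }N\to\infty.
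\]
In particular, if $s_N\sim N^{-b}$ with $0<b<\alpha-1$, then $\pi_N\sim\alpha^{\frac1{\alpha-1}}N^{-\frac b{\alpha-1}}$.
\end{thm}

The last assertion is \cite[Theorem~1]{BBDP23}. We outline the argument in Section~\ref{sec:sketch} and carry it out in Section~\ref{sec:proof}. Unless \eqref{eq:beta} is assumed explicitly, $\Lambda$, $c_N$ and $s_N$ are arbitrary in what follows.

\subsection{Duality}

The following chain counts potential ancestors backwards in time. It is the process of \cite{BBDP23}, with the mergers written as a binomial expectation.

\begin{defi}[$\Lambda$-ancestral selection process]
Let $(A_t)_{t\ge0}$ be the Markov chain on $[N]$ with generator
\begin{equation}\label{eq:gen}
Lg(n)=s_Nn\Big(1-\frac nN\Big)\big(g(n+1)-g(n)\big)
-c_N\int\E\Big[g(n)-g\big(n-(K-1)^+\big)\Big]\,\nu(dp),
\end{equation}
where $K=K_{n,p}$ is binomial with parameters $n$ and $p$, and the first term is zero for $n=N$.
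\end{defi}

The integral is finite since $\PP(K\ge2)\le\binom n2p^2$. The jumps $n\to n+1$ for $n<N$ and $n\to1$ for $n>1$ have positive rates, so the chain is irreducible. We write $A_{eq}$ for a random variable with its stationary law. The next formula is known \cite{BBDP23}, and we include the standard graphical proof.

\begin{prop}[Duality]\label{prop:duality}
We have $\pi_N=\E[A_{eq}]/N$.
\end{prop}

\begin{proof}
Start with the set $S=[N]$ at time $t$ and go through the events backwards to time $0$. At a selective event $(i,j)$ with $j\in S$, add $i$ to $S$. At a neutral event in which some member of $S$ takes part, remove all participants from $S$ and then add the parent. In both cases the old set contains an advantageous individual just after the event if and only if the new set contains one just before it. Hence $X_t<N$ if and only if the set reached at time $0$ contains the initial mutant.

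When $|S|=n$, selective events enlarge $S$ at rate $n(N-n)s_N/N$. A neutral event in which $K$ members of $S$ take part lowers $|S|$ by $(K-1)^+$, because the parent is not one of the members that were kept. Thus $|S|$ evolves according to \eqref{eq:gen}. By symmetry we may give the mutant a uniform label, independent of all events, and so
\[
\PP_{N-1}(X_t<N)=\E[A_t\mid A_0=N]/N.
\]
Now let $t\to\infty$ and use \eqref{eq:pi}.
\end{proof}

\subsection{Some related work}\label{sec:related}

The ancestral selection graph is due to Krone and Neuhauser \cite{KN97}. Dual processes with multiple mergers and selection appear in \cite{EGT10,F13,G14}, and their stationary laws are studied in \cite{CM19}. The representation in Proposition~\ref{prop:duality} is used for Cannings models in \cite{BGPW1}. From \cite{BBDP23} we take this representation, the use of the stationarity equation $\E[Lg(A_{eq})]=0$, and the choice of a linear $g$ for the upper bound.

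Two further ideas come from the theory of $\Lambda$-coalescents. The first is to apply Jensen's inequality to the convex rate at which blocks are lost, which is familiar from work on coming down from infinity, see \cite{S00,BBL10}. For regularity properties of this rate as a function of a real variable see e.g.\ \cite{DK19}. The second is to follow the number of lines on a logarithmic scale. Lyapunov functions built from increments of the logarithm were used by Herriger and M\"ohle \cite{HM12}, and by Foucart \cite{F13} to study recurrence of the ancestral selection process of an infinite population. What we add is the observation that the logarithmic scale, combined with \emph{concavity} of the loss rate per line, gives a matching lower bound on the stationary mean.

\subsection{Sketch of the proof of Theorem~\ref{thm:main}}\label{sec:sketch}

For real $x\ge1$ define
\begin{equation}\label{eq:phi}
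\varphi(x):=\frac1x\int\big(xp-1+(1-p)^x\big)\,\nu(dp).
\end{equation}
In state $n$ the ancestral process gains lines at rate $s_N(1-n/N)$ per line and loses them at mean rate $c_N\varphi(n)$ per line. We want to show that these two rates nearly balance at $n=\E[A_{eq}]$.

The stationarity equation for $g(n)=n$ says that the \emph{total} rates balance on average. As $x\varphi(x)$ is convex, Jensen's inequality turns this into an upper bound on $\E[A_{eq}]$. The stationarity equation for the harmonic numbers says that the rates \emph{per line} balance on average, up to a logarithmic error. As $\varphi(x)$ is concave, Jensen's inequality now points the other way and gives a lower bound. In the Beta case $\varphi(x)$ grows like $x^{\alpha-1}$, so the error is negligible and the two bounds match.

\subsection{Extensions}

The following two consequences of the proof are not needed for Theorem~\ref{thm:main}.

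\subsubsection*{Strong selection}
The relation \eqref{eq:balance} below is derived without using $s_N\to0$. Hence, if \eqref{eq:beta} holds and $s_N\to s\in(0,\infty)$, then $\pi_N$ converges to the unique root $\pi\in(0,1)$ of $\pi^{\alpha-1}=\alpha s(1-\pi)$.

\subsubsection*{Other choices of $\Lambda$}
Suppose only that $\Lambda((0,u])\sim\ell u^{2-\alpha}$ as $u\downarrow0$, for some $\ell>0$ and $\alpha\in(1,2)$. Integration by parts gives
\[
\nu((u,1))=1-u^{-2}\Lambda((0,u])+2\int_u^1p^{-3}\Lambda((0,p])\,dp
\sim\frac{2-\alpha}{\alpha}\,\ell\,u^{-\alpha}.
\]
So $u^\alpha\nu((u,1))$ is bounded on $(0,1)$ and has a positive limit at $0$. This is all that the proof of Lemma~\ref{lem:asym} uses, and it yields $\varphi(x)\sim\frac{\ell\,\Gamma(3-\alpha)}{\alpha(\alpha-1)}x^{\alpha-1}$. Theorem~\ref{thm:main} therefore holds for such $\Lambda$, by the same proof, with $c_N\sim\frac{\alpha-1}{\ell\,\Gamma(3-\alpha)}N^{1-\alpha}$. An extension of this kind was anticipated in \cite{BBDP23}, under an additional assumption on the error term in the asymptotics of $\Lambda((0,u])$.

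\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $m_N:=N\pi_N$. By Proposition~\ref{prop:duality} we have $m_N=\E[A_{eq}]\in[1,N]$. The theorem follows from a non-asymptotic bound and from the growth of $\varphi$.

\begin{prop}\label{prop:bound}
For every probability measure $\Lambda$ on $(0,1)$, every $N\ge2$ and all $c_N,s_N>0$,
\begin{equation}\label{eq:bound}
\varphi(m_N)\;\le\;\frac{s_N}{c_N}\,(1-\pi_N)\;\le\;\varphi(m_N)+\log m_N.
\end{equation}
\end{prop}

\begin{lem}\label{lem:asym}
The function $\varphi$ is finite, increasing and concave on $[1,\infty)$, and $x\mapsto x\varphi(x)$ is convex. If $\Lambda$ is given by \eqref{eq:beta}, then
\begin{equation}\label{eq:asym}
\varphi(x)\sim\frac{x^{\alpha-1}}{(\alpha-1)\Gamma(\alpha+1)},\qquad\text{as }x\to\infty.
\end{equation}
\end{lem}

Proposition~\ref{prop:bound} is proved in Section~\ref{sec:proofprop}. Lemma~\ref{lem:asym} is an exercise in calculus, which we do in Appendix~\ref{sec:app}. We first deduce the theorem.

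\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $m_N$ were bounded along a subsequence, then along it $\pi_N\to0$, and the second inequality in \eqref{eq:bound} would keep $s_N/c_N$ bounded. Hence $m_N\to\infty$, and $\log m_N=o(\varphi(m_N))$ by \eqref{eq:asym}. Now \eqref{eq:bound}, \eqref{eq:asym} and \eqref{eq:beta} give
\begin{equation}\label{eq:balance}
s_N(1-\pi_N)\sim c_N\varphi(m_N)
\sim(\alpha-1)\Gamma(\alpha)N^{1-\alpha}\,\frac{(N\pi_N)^{\alpha-1}}{(\alpha-1)\Gamma(\alpha+1)}
=\frac{\pi_N^{\alpha-1}}{\alpha}.
\end{equation}
Since $s_N\to0$, this forces $\pi_N\to0$, and therefore $\pi_N^{\alpha-1}\sim\alpha s_N$.
\end{proof}

\subsection{Bounds on the generator}

Let $H_n:=\sum_{j=1}^n1/j$ be the harmonic numbers, with $H_0:=0$.

\begin{lem}\label{lem:gen}
Let $f(n):=n$ and $h(n):=H_{n-1}$. For all $n\in[N]$,
\begin{align}
Lf(n)&=s_Nn\Big(1-\frac nN\Big)-c_N\,n\varphi(n),\label{eq:Lf}\\
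Lh(n)&\ge s_N\Big(1-\frac nN\Big)-c_N\big(\varphi(n)+\log n\big).\label{eq:Lh}
\end{align}
\end{lem}

\begin{proof}
Equation \eqref{eq:Lf} follows from \eqref{eq:gen}, \eqref{eq:phi} and $\E[(K-1)^+]=np-1+(1-p)^n$.

Since $h(n+1)-h(n)=1/n$, the first term of $Lh(n)$ in \eqref{eq:gen} equals $s_N(1-n/N)$. For the second term we use $H_k=\int_0^1\frac{1-z^k}{1-z}\,dz$ and $\E[z^{n-K}]=(p+(1-p)z)^n$. The substitution $u=p+(1-p)z$ gives $\E[H_{n-K}]=\int_p^1\frac{1-u^n}{1-u}\,du$, and thus
\[
\E[H_n-H_{n-K}]=\int_0^p\frac{1-u^n}{1-u}\,du=\sum_{j=1}^n\frac{p^j}j.
\]
Moreover $h(n)-h(n-(K-1)^+)=H_n-H_{n-K}-\frac1n\1_{\{K\ge1\}}$. Taking expectations,
\[
\E\Big[h(n)-h\big(n-(K-1)^+\big)\Big]
=\frac{np-1+(1-p)^n}{n}+\sum_{j=2}^n\frac{p^j}j.
\]
The last sum is at most $p^2\log n$. Integrating against $\nu$ and using $\int p^2\,\nu(dp)=1$ proves \eqref{eq:Lh}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bound}}\label{sec:proofprop}

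Since the state space is finite, $\E[Lg(A_{eq})]=0$ for every $g:[N]\to\R$. By Lemma~\ref{lem:asym}, the right-hand side of \eqref{eq:Lf} is a concave function of the real variable $n\in[1,N]$, and the right-hand side of \eqref{eq:Lh} is a convex one. Jensen's inequality and $\E[A_{eq}]=m_N=N\pi_N$ therefore give
\begin{align*}
0=\E[Lf(A_{eq})]&\le s_Nm_N(1-\pi_N)-c_N\,m_N\varphi(m_N),\\
0=\E[Lh(A_{eq})]&\ge s_N(1-\pi_N)-c_N\big(\varphi(m_N)+\log m_N\big).
\end{align*}
These are the two inequalities in \eqref{eq:bound}. \qed

\appendix
\section{Technical results}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:asym}]
The function $x\varphi(x)$ is convex because the integrand in \eqref{eq:phi} is convex in $x$. Put $T(u):=\nu((u,1))$. Since $\frac1x(xp-1+(1-p)^x)=\int_0^p(1-(1-u)^{x-1})\,du$, Fubini's theorem gives
\begin{equation}\label{eq:tail}
\varphi(x)=\int_0^1\big(1-(1-u)^{x-1}\big)\,T(u)\,du.
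\end{equation}
The term in brackets is increasing and concave in $x$, and by Bernoulli's inequality it lies between $0$ and $\min(1,xu)$. As $\int_0^1uT(u)\,du=1/2$, it follows that $\varphi$ is finite, increasing and concave.

Now let $\Lambda$ be given by \eqref{eq:beta}. Then
\[
T(u)=\tau\Big(\frac{1-u}u\Big)^{\alpha}\qquad\text{with}\qquad
\tau:=\frac1{\Gamma(2-\alpha)\Gamma(\alpha+1)},
\]
since both sides vanish at $u=1$ and have the same derivative. In particular $u^\alpha T(u)$ is bounded and tends to $\tau$ as $u\downarrow0$. Substituting $u=v/x$ in \eqref{eq:tail}, we obtain as $x\to\infty$
\[
x^{1-\alpha}\varphi(x)
=\int_0^x\Big(1-\Big(1-\frac vx\Big)^{x-1}\Big)\,x^{-\alpha}\,T\Big(\frac vx\Big)\,dv
\;\longrightarrow\;\tau\int_0^\infty(1-e^{-v})\,v^{-\alpha}\,dv
=\frac{\tau\,\Gamma(2-\alpha)}{\alpha-1}.
\]
The limit holds by dominated convergence, the integrand being at most a constant times $\min(1,v)\,v^{-\alpha}$, and the last equality is an integration by parts. This proves \eqref{eq:asym}.
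\end{proof}

\end{document}
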